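\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[width=14cm,height=21cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\JJ}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\rad}{\mathfrak r}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{\Large\sffamily Generalized complex structures along\\ Stein subvarieties of the complex locus}
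\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a point of complex type, a generalized complex structure has a holomorphic Poisson model, and Bailey and Gualtieri proved that this model is unique up to isomorphism. We replace the point by an arbitrary Stein subvariety $S$ of the complex locus, which may be singular and non-compact. We show that the gauge transformations producing a holomorphic Poisson model near $S$ are classified, up to Hamiltonian flow, by $H^2(S,\R)$. The result is sharp: if $S$ is locally closed in a projective space, or is a compact manifold, then the uniqueness theorem holds along $S$ if and only if $S$ is Stein and $H^2(S,\R)=0$.
\end{abstract}

\section{Introduction}

Let $\JJ$ be a generalized complex structure on a manifold $M$, that is, an orthogonal complex structure on $TM\oplus T^*M$ whose $+i$ eigenbundle $L$ is closed under the Courant bracket~\cite{Hitchin,Gualtieri}. Our conventions for this bracket, and for the gauge action of a closed 2-form $B$, are
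\[
[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-i_Yd\xi,\qquad e^B(X+\xi)=X+\xi+i_XB.
\]
The component $Q:T^*M\to TM$ of $\JJ$ is a real Poisson structure, and its zero set $Z$ is the \emph{complex locus}. The basic example comes from a holomorphic Poisson structure $(I,\sigma)$, with $\sigma=-\frac14(IQ+iQ)$, for which
\[
\JJ_\sigma=\begin{pmatrix}-I&Q\\0&I^*\end{pmatrix},\qquad
L_\sigma=T_{0,1}\oplus\{\sigma(\alpha)+\alpha:\alpha\in T^*_{1,0}\}.
\]
A real closed 2-form $B$ such that $e^BL=L_\sigma$ for some $(I,\sigma)$ is called a \emph{holomorphic gauge} for $\JJ$, and we call $(I,\sigma)$ its \emph{model}. The local theory of these models is due to Bailey, who proved existence, and to Bailey and Gualtieri, who proved the remaining assertions of the following theorem.

\begin{thm}[\cite{Bailey,BG}]\label{known}
Every point $p\in Z$ has a neighbourhood on which $\JJ$ admits a holomorphic gauge. Any two models are isomorphic near $p$, by a Hamiltonian flow of $Q$. The zero loci of the local models make $Z$ into a complex analytic space.
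\end{thm}

The isomorphisms in this theorem are not unique, and there is no reason for those found at different points of $Z$ to agree. So the theorem does not say whether the model is unique near $Z$, or near any subvariety of $Z$ of positive dimension. Later work gave a different local mechanism: Bischoff, Gualtieri and Zabzine~\cite{BGZ}, building on~\cite{BG2}, viewed a gauge equivalence as a holomorphic symplectic Morita equivalence with a smooth bisection, and deduced that it locally comes from a flow. Beyond points, Bailey, Cavalcanti and van der Leer Dur\'an~\cite{BCL} proved the existence of a holomorphic gauge near an Abelian Poisson brane, under convexity and vanishing hypotheses, and near a compact complex locus in real dimension four.

In this paper we settle the uniqueness problem along every Stein subvariety $S\subset Z$. By a \emph{subvariety} we mean a locally closed analytic subset with its reduced structure. Nothing is assumed about the singularities of $S$ or about the way in which $Q$ vanishes on it. We prove in Theorem~\ref{main} that two holomorphic gauges near $S$ are related by a Hamiltonian flow if and only if they have the same class in $H^2(S,\R)$. Their models are then isomorphic on neighbourhoods of the whole of $S$. For instance, a holomorphic Poisson structure on $\C^n$ is isomorphic, near its entire zero set, to every holomorphic Poisson structure gauge-equivalent to it. When $S$ is a point we recover the uniqueness theorem of~\cite{BG}, without the Nash--Moser iteration. As an application, we show in Theorem~\ref{classification} that holomorphic gauges always exist near $S$, and that $B\mapsto[B]$ is a bijection
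\[
\frac{\{\text{germs of holomorphic gauges along }S\}}{\text{Hamiltonian symmetries}}\ \longrightarrow\ H^2(S,\R).
\]

Theorem~\ref{sharp} shows that the hypotheses are the right ones. Suppose that $S$ is a locally closed analytic subset of a projective space, or a connected compact complex manifold. Then the model near $S$ is unique, for every way of placing $S$ in a complex locus, exactly when $S$ is Stein and $H^2(S,\R)=0$. We do not prove the necessity of these conditions for other complex spaces.

From~\cite{BG2,BGZ} we take the idea of twisting a holomorphic symplectic realization by $B$ and looking for a holomorphic section. Over a point such a section always exists. Over $S$ its existence is a non-abelian Cousin problem, for a family of Lie algebras which need not be locally trivial and whose simply connected groups need not form a Hausdorff space. We solve this problem stratum by stratum, using an Oka principle of Forstneri\v c~\cite{Forstneric}.

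\section{Interpolation of gauge transformations}\label{interp}

Fix a subvariety $S\subset Z$, and shrink $M$ so that $S$ is closed. All forms and maps on $M$ are understood as germs along $S$. The de Rham cohomology of such germs is the cohomology of $S$.

It is convenient to allow complex 2-forms. A \emph{complex gauge} is a complex closed 2-form $B$ such that $e^BL=L_\sigma$ for some holomorphic Poisson structure, again called its model. Since $e^B$ does not change the projection of $L$ to $T_\C M$, every model has zero set $Z$.

Let $D$ be a complex Dirac structure, such as $L$. A \emph{path} in $D$ is a smooth family $a_u=V_u+\alpha_u$, $u\in[0,1]$, of sections of $D$ whose vector parts $V_u$ are real and vanish on $Z$. The flow $\psi_u$ of $V_u$ fixes $Z$ pointwise, so near $S$ it is defined for all $u\in[0,1]$. Put
\[
\theta_u=\int_0^u\psi_v^*\alpha_v\,dv,\qquad \Phi_u=e^{-d\theta_u}\psi_u^*.
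\]
Then $\del_u\Phi_u=\Phi_u\circ[a_u,\cdot\,]$. As $D$ is involutive, it is preserved by $\Phi_u$, which means that
\begin{equation}\label{flow}
\psi_u^*D=e^{d\theta_u}D.
\end{equation}
The sections of $L$ with real vector part are the sections $\JJ\gamma+i\gamma$, where $\gamma$ is a real 1-form. A path in $L$ is therefore determined by the arbitrary family $\gamma_u=\Im\alpha_u$, and $V_u=Q\gamma_u$.

\begin{defn}
An \emph{inner symmetry} is the endpoint $m=(\psi,\theta)=(\psi_1,\theta_1)$ of a path in $L$. It is \emph{Hamiltonian} if the path can be chosen with $\gamma_u=df_u$, for a smooth family of real functions $f_u$.
\end{defn}

By concatenating and reversing paths, we see that inner symmetries form a group, with product $(\psi',\theta')(\psi,\theta)=(\psi'\psi,\theta+\psi^*\theta')$, and that the Hamiltonian ones form a subgroup. This group acts on the right on 1-forms and on closed 2-forms, by
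\[
\vartheta\cdot m=\psi^*\vartheta+\theta,\qquad B\cdot m=\psi^*B+d\theta.
\]
The action preserves the cohomology class of $B$, and~\eqref{flow} gives
\begin{equation}\label{action}
e^{B\cdot m}L=\psi^*(e^BL).
\end{equation}
So if $B$ is a complex gauge then so is $B\cdot m$, and $\psi$ is an isomorphism between their models. If $m$ is Hamiltonian then $d\theta$ is real, so $m$ takes holomorphic gauges to holomorphic gauges.

We need versions of two classical arguments from symplectic geometry: Moser's trick, and the fact that an isotopy with zero flux can be made Hamiltonian~\cite{Banyaga}.

\begin{lem}\label{moser}
\begin{enumerate}
\item[(a)] For each real 1-form $\eta$ there is an inner symmetry $n(\eta)=(\psi,\theta)$ with $\Im\theta=\eta$. Its path depends smoothly on any parameters in $\eta$, and is zero when $\eta=0$.
\item[(b)] If $L=L_\sigma$ and $\lambda$ is a holomorphic 1-form, there is an inner symmetry with $\theta=\lambda$.
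\item[(c)] A complex gauge with exact imaginary part is carried by some inner symmetry to a holomorphic gauge.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $D$ be the complexified graph of $Q$ and let $\mu=\eta$. For (b), let $D=L_\sigma$ and $\mu=\lambda$. The Poisson tensor vanishes on $Z$. Hence, near $S$, the Dirac structure $D_u=e^{u\,d\mu}D$ comes from a Poisson tensor which also vanishes on $Z$, and which is real in case (a) and $I$-holomorphic in case (b). So there is a unique real vector field $W_u$ with $W_u+\mu\in D_u$, and it vanishes on $Z$.

Let $\chi_u$ be the flow of $-W_u$. For the path $-e^{-u\,d\mu}(W_u+\mu)$ in $D$, the 2-form in~\eqref{flow} is $-u\chi_u^*d\mu$, and so $\chi_u^*D_u=D$. The inverse $\psi_u=\chi_u^{-1}$ is the flow of $(\psi_u)_*W_u$. Thus $(\psi_u)_*(W_u+\mu)$ is a path in $D$ with flow $\psi_u$ and with $\theta_1=\mu$. This proves (b). For (a), take the path in $L$ with $\gamma_u=(\psi_u)_*\eta$, which has the same flow.

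For (c), let $\Im B=d\eta$ and $n(\eta)=(\psi,\theta)$. Then $B\cdot n(\eta)^{-1}=\psi_*(B-d\theta)$ is real.
\end{proof}

\begin{lem}\label{flux}
If $(\psi,\theta)$ is an inner symmetry and $\Im\theta$ is exact, then there is a Hamiltonian symmetry $(\psi,\theta')$ with $\theta'-\theta$ exact.
\end{lem}

\begin{proof}
Write $\Im\theta=dh$, and let $m_\tau=(\psi_\tau,\theta_\tau)$ be obtained by stopping a path for $(\psi,\theta)$ at time $\tau$. Put
\[
k_\tau=m_\tau\,n(\Im\theta_\tau-\tau\,dh)^{-1}.
\]
Then $k_1=(\psi,\theta)$, and the imaginary part of the 1-form of $k_\tau$ is exact, with a primitive depending smoothly on $\tau$. The $k_\tau$ are the endpoints of a smooth family of paths $a_{\tau,u}=V+\alpha$ with $a_{0,u}=0$. Let $\psi_{\tau,u}$, $\theta_{\tau,u}$ and $\Phi_{\tau,u}$ be the associated data, and define sections of $L$ by
\[
b_{\tau,u}=W+\kappa=\Phi_{\tau,u}^{-1}\int_0^u\Phi_{\tau,v}(\del_\tau a_{\tau,v})\,dv.
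\]
By variation of constants, $W$ is the real vector field generating $\psi_{\tau,u}$ in the $\tau$ direction. Differentiating gives $\del_ub+[a,b]=\del_\tau a$, whose 1-form part is
\[
\del_u\kappa+\Lie_V\kappa=\del_\tau\alpha+\Lie_W\alpha-d(\alpha(W)).
\]
Pulling back by $\psi_{\tau,u}$ and integrating over $u$, we obtain
\begin{equation}\label{variation}
\psi_{\tau,1}^*\kappa_{\tau,1}=\del_\tau\theta_{\tau,1}-d\int_0^1\psi_{\tau,u}^*(\alpha(W))\,du.
\end{equation}
The path $\tau\mapsto b_{\tau,1}$ has flow $\psi_{\tau,1}$, which ends at $\psi$. It is Hamiltonian by the imaginary part of~\eqref{variation}. Integrating~\eqref{variation} over $\tau$ shows that its 1-form differs from $\theta$ by an exact form.
\end{proof}

\section{Holomorphic 2-forms from symplectic realizations}\label{realiz}

In this section $L=L_\sigma$, and $(M,I)$ has complex dimension $n$. A path in $L$ is then the same thing as a smooth family of $(1,0)$-forms $\alpha_u$, with $V_u=2\Re\sigma(\alpha_u)$. We write $\{h,k\}=\langle\sigma(dh),dk\rangle$.

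By a theorem of Broka and Xu~\cite{BX}, there are a holomorphic symplectic manifold $(G,\Omega)$ and a holomorphic Poisson submersion $t:G\to M$ with a holomorphic Lagrangian section, which we use to regard $M$ as a submanifold of $G$. For a $(1,0)$-covector $\alpha$, define the $(1,0)$-vector $\alpha^t$ by $i_{\alpha^t}\Omega=t^*\alpha$. We choose the sign of $\Omega$ so that $t_*\alpha^t=\sigma(\alpha)$.

The vectors $\alpha^t$ span a holomorphic foliation. It is symplectically orthogonal to the fibres of $t$, and hence transverse to $M$. After shrinking $G$, its leaves are the fibres of a holomorphic retraction $s:G\to M$, and $s$ is smoothly isomorphic to a vector bundle with zero section $M$. Define $\alpha^s$ by $i_{\alpha^s}\Omega=s^*\alpha$. We have the usual relations of a dual pair:
\begin{equation}\label{dual}
s_*\alpha^t=t_*\alpha^s=0,\qquad t_*\alpha^t=\sigma(\alpha),\qquad s_*\alpha^s=-\sigma(\alpha).
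\end{equation}
For the last one, note that $\{s^*h,s^*k\}$ is constant on the fibres of $s$ by the Jacobi identity. On $M$ it equals $-\{h,k\}$, because $t^*h-s^*h$ and $t^*k-s^*k$ vanish on this Lagrangian, and therefore so does their bracket.

If $z\in Z$, then by~\eqref{dual} the vector fields $\alpha^s$ are tangent to $s^{-1}(z)$, and so they span its tangent spaces. It follows that
\begin{equation}\label{isotropy}
t=z\quad\text{and}\quad\ker t_*=\ker s_*\qquad\text{along }s^{-1}(z).
\end{equation}

For a complex gauge $B$, let $G_B$ be the preimage under $t$ of the domain of $B$, equipped with the form
\[
\Omega_B=\Omega+t^*B.
\]
By~\eqref{isotropy}, $G_B$ contains all of $s^{-1}(S)$. For real $B$ and symplectic groupoids, the following construction comes from~\cite{BG2,BGZ}.

\begin{lem}\label{twist}
\begin{enumerate}
\item[(a)] The form $\Omega_B$ is holomorphic symplectic for a unique complex structure on $G_B$, and $s:G_B\to(M,I)$ is holomorphic.
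\item[(b)] Let $\alpha_u$ be a path with endpoint $m$, and let $\Psi_u$ be the flow of $2\Re\alpha_u^t$. Wherever it is defined, $\Psi_1$ satisfies $s\Psi_1=s$ and $\Psi_1^*\Omega_B=\Omega_{B\cdot m}$. In particular it is holomorphic from $G_{B\cdot m}$ to $G_B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I'$ be the complex structure of the model of $B$, so that $e^BL\cap T_\C M$ is its $(0,1)$ bundle. Let $W\in T_\C G$, and put $X=t_*W$ and $\alpha=-i_XB$. Then $W$ lies in $K=\ker\Omega_B$ if and only if $\alpha$ has type $(1,0)$ and $W^{1,0}=\alpha^t$. In that case $X+\alpha\in L$, so $X$ has type $(0,1)$ for $I'$. Conversely, given $X$ of type $(0,1)$ for $I'$, we have $X+\alpha\in L$. The elements of $K$ above $X$ are then the vectors $\alpha^t+W'$ with $W'\in T_{0,1}G$ and $t_*W'=X-\sigma(\alpha)$. Thus $K$ has rank $2n$.

If $W\in K$ is real then $X=0$, so $\alpha=0$ and $W=0$. Hence $T_\C G=K\oplus\bar K$. Since $\Omega_B$ is closed, $K$ is involutive, and it is the $(0,1)$ bundle of the required complex structure. Finally $s_*K\subset T_{0,1}M$, because $s_*\alpha^t=0$. This proves (a).

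By~\eqref{dual} we have $s\Psi_u=s$ and $t\Psi_u=\psi_ut$. Cartan's formula gives $\del_u\Psi_u^*\Omega=t^*\psi_u^*d\alpha_u$, and (b) follows.
\end{proof}

The Stein hypothesis enters through the following result, which we prove in Appendix~\ref{appendix}.

\begin{thm}\label{oka}
Suppose that $S$ is Stein. For every complex gauge $B$ there is an inner symmetry $m$ such that $s:G_{B\cdot m}\to M$ has a holomorphic section over a neighbourhood of $S$.
\end{thm}

\begin{cor}\label{holform}
If $S$ is Stein, then every complex gauge for $L_\sigma$ is carried by some inner symmetry to a closed $I$-holomorphic 2-form.
\end{cor}

\begin{proof}
By Theorem~\ref{oka}, we may assume that $s:G_B\to M$ has a holomorphic section $b$. Let $b_u=u\,b$, using the smooth vector bundle structure of $s$. By~\eqref{isotropy}, the maps $tb_u$ fix $S$ pointwise and have invertible derivative along it. They therefore form an isotopy near $S$. Since $\del_ub_u$ is tangent to the fibres of $s$, there are unique $(1,0)$-forms $\alpha_u$ near $S$ with $\del_ub_u=2\Re\alpha_u^t\circ b_u$. For this path $\Psi_u|_M=b_u$. If $m$ is its endpoint, then Lemma~\ref{twist}(b) and the vanishing of $\Omega$ on $M$ give
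\[
B\cdot m=\Omega_{B\cdot m}|_M=b^*\Omega_B,
\]
which is holomorphic.
\end{proof}

\section{Hamiltonian equivalence along Stein subvarieties}\label{equiv}

We now prove the main result. We use Siu's theorem~\cite{Siu} that a Stein subvariety of a complex manifold has a basis of Stein neighbourhoods, together with the fact that holomorphic forms compute the complex cohomology of a Stein manifold.

\begin{thm}\label{main}
Let $S$ be a Stein subvariety of the complex locus of a generalized complex manifold, and let $B_0,B_1$ be holomorphic gauges near $S$. There is a Hamiltonian symmetry $m=(\psi,\theta)$ with $B_1=B_0\cdot m$ if and only if $[B_0]=[B_1]$ in $H^2(S,\R)$. In that case $\psi$ is a holomorphic Poisson isomorphism between the two models, defined on a neighbourhood of $S$ and fixing the complex locus pointwise.

Moreover, if $B_j=d\vartheta_j$ for real 1-forms $\vartheta_j$, then $m$ can be chosen so that $\vartheta_1-\vartheta_0\cdot m$ is exact.
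\end{thm}

\begin{proof}
We saw in Section~\ref{interp} that the condition is necessary, and the assertion about $\psi$ is~\eqref{action}. Suppose then that $B_1-B_0=d\vartheta$ with $\vartheta$ real. If primitives are given, take $\vartheta=\vartheta_1-\vartheta_0$.

We first work with inner symmetries of $L_0=e^{B_0}L$, which is holomorphic Poisson and has $d\vartheta$ as a gauge. By Corollary~\ref{holform}, there is an $m_1$ such that $d(\vartheta\cdot m_1)$ is holomorphic. On a Stein neighbourhood of $S$, the form $\vartheta\cdot m_1$ is therefore the sum of a holomorphic 1-form $\lambda$ and an exact form. By Lemma~\ref{moser}(b), $\lambda=0\cdot m_2$ for some $m_2$. Hence $\vartheta$ differs by an exact form from the 1-form of $m_2m_1^{-1}$. Since $\vartheta$ is real, Lemma~\ref{flux} applies to $m_2m_1^{-1}$. It gives a Hamiltonian symmetry $(\psi,\theta_0)$ of $L_0$ with $\vartheta-\theta_0$ exact.

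Applying $e^{-B_0}$ to the path of this symmetry, we get a path in $L$ with the same Hamiltonian. Its endpoint $m=(\psi,\theta)$ satisfies
\[
\theta_0=\theta+\int_0^1\psi_u^*(i_{V_u}B_0)\,du.
\]
The differential of the integral is $\psi^*B_0-B_0$, so $B_1=\psi^*B_0+d\theta$. If $B_0=d\vartheta_0$, the integral equals $\psi^*\vartheta_0-\vartheta_0$ up to an exact form, which gives the last assertion.
\end{proof}

When the classes differ, the two models are still related by a purely holomorphic operation. For a closed holomorphic 2-form $\beta$, let $\sigma^\beta$ be the holomorphic Poisson structure defined near $Z$ by $L_{\sigma^\beta}=e^\beta L_\sigma$. It has the same underlying complex structure as $\sigma$.

\begin{cor}\label{twisted}
Let $(I_0,\sigma_0)$ and $(I_1,\sigma_1)$ be holomorphic Poisson structures with $e^BL_{\sigma_0}=L_{\sigma_1}$ for a real closed 2-form $B$, and let $S$ be a Stein subvariety of their zero set. Let $\beta$ be any closed $I_0$-holomorphic 2-form near $S$ which is cohomologous to $B$. Then $(I_1,\sigma_1)$ is isomorphic to $(I_0,\sigma_0^\beta)$ near $S$, by a map fixing $S$ pointwise.
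\end{cor}

\begin{proof}
Such forms $\beta$ exist by Siu's theorem. By Lemma~\ref{moser}(c), some $\beta\cdot m$ is a holomorphic gauge for $L_{\sigma_0}$. Its model is isomorphic to $\sigma_0^\beta$ by~\eqref{action}, and to $\sigma_1$ by Theorem~\ref{main}.
\end{proof}

\section{Examples}\label{examples}

We say that a reduced complex space $S$ has the \emph{uniqueness property} if, whenever $S$ is a subvariety of the complex locus of a generalized complex manifold, the models of any two holomorphic gauges are isomorphic near $S$ by a map fixing $S$ pointwise. The theorem of~\cite{BG} says that a point has this property. The examples in this section prove the following converse to Theorem~\ref{main}.

\begin{thm}\label{sharp}
Let $S$ be a locally closed analytic subset of $\PP^k$, or a connected compact complex manifold. Then $S$ has the uniqueness property if and only if $S$ is Stein and $H^2(S,\R)=0$.
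\end{thm}

The conditions are sufficient by Theorem~\ref{main}. When one of them fails, we shall construct a holomorphic Poisson structure $\sigma$ vanishing on $S$, and a complex gauge for $L_\sigma$ with exact imaginary part, whose model is not isomorphic to $\sigma$ by any map fixing $S$. By Lemma~\ref{moser}(c), this is enough.

\subsection{Periods}

Let $S\subset\PP^k$ be Stein with $H^2(S,\R)\neq0$. On some Stein neighbourhood $U$ of $S$ there is a closed holomorphic 2-form $\beta$ whose class is real and pairs non-trivially with a 2-cycle in $S$. Let $\omega$ be the canonical symplectic form on $T^*U$. On $T^*U\times\C$, with coordinate $w$ on the last factor, put $\sigma=w\,\omega^{-1}$. It vanishes on the copy of $S$ in the zero section of $T^*U\times\{0\}$.

For $\epsilon\ne0$, the leaf $w=\epsilon$ has the exact symplectic form $\omega/\epsilon$ for $\sigma$, and the form $\omega/\epsilon+\beta$ for $\sigma^\beta$. When $\epsilon$ is small, any given neighbourhood of $S$ contains a copy of our cycle lying in this leaf, and the second form has a non-zero period on it. So $\sigma$ and $\sigma^\beta$ are not isomorphic near $S$.

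\subsection{Linear Poisson structures}

Let $\g$ be a holomorphic bundle of perfect Lie algebras over a complex manifold $U$ containing $S$. A section $x$ of $\g$ defines a fibrewise linear function $\ell_x$ on the total space of $\g^*$. Let $\sigma$ be the Poisson structure with $\{\ell_x,\ell_y\}=\ell_{[x,y]}$ for which functions on $U$ are Casimirs. Its zero set is the zero section. Along $S$, the cotangent bundle of $\g^*$ is a bundle of Lie algebras whose derived algebra is $\g|_S$. So $\g|_S$ is an invariant of $\sigma$ under isomorphisms fixing $S$.

Suppose that $A\in\Omega^{0,1}(U,\g)$ is locally of the form
\begin{equation}\label{pure}
A=\int_0^1e^{u\ad y}\,\delbar y\,du,
\end{equation}
with $y$ a smooth section. Let $\g_A$ be the bundle $\g$ with the holomorphic structure $\delbar-\ad A$. Its local holomorphic sections are the $e^{\ad y}x$ with $x$ holomorphic in $\g$. The constant path $\alpha=\del\ell_y=d\ell_y-\ell_{\delbar y}$ has $\psi_u^*\ell_x=\ell_{e^{u\ad y}x}$, and hence $\theta=d\ell_y-\ell_A$. By~\eqref{flow}, the globally defined exact form $-d\ell_A$ is a complex gauge, and its model is the linear Poisson structure of $\g_A$. We conclude that
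\begin{equation}\label{test}
\text{if $S$ has the uniqueness property, then }\ \g_A|_S\cong\g|_S
\end{equation}
as holomorphic bundles of Lie algebras.

\subsection{Subvarieties of projective space}

Let $S\subset\PP^k$ have the uniqueness property. We claim that any extension $0\to E\to F\to\OO\to0$ of holomorphic vector bundles on an open set $U\supset S$ splits over $S$. Represent its class by $\varepsilon\in\Omega^{0,1}(U,E)$, and write $\varepsilon=\delbar v_j$ locally. Take
\[
\g=\mathfrak{sl}_2\ltimes(\C^2\otimes E),\qquad A=e_1\otimes\varepsilon,
\]
so that~\eqref{pure} holds with $y=e_1\otimes v_j$. By~\eqref{test}, the projection of $\g_A|_S$ onto its semisimple quotient $S\times\mathfrak{sl}_2$ has a holomorphic right inverse. So $H=\operatorname{diag}(1,-1)$ has a holomorphic lift over $S$. It also has the local holomorphic lifts $e^{\ad y}H=H-e_1\otimes v_j$. Comparing $e_1$-components shows that the cocycle $v_i-v_j$ is a holomorphic coboundary on $S$, as claimed.

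It follows that $S$ is Stein, by a familiar argument (compare~\cite{Leiterer}). The surjection $\OO(-1)^{k+1}\to\OO$ given by the coordinates $z_j$ splits over $S$. So there are sections $w_j$ of $\OO(-1)|_S$ with $\sum z_jw_j=1$. At each point of $S$, the holomorphic matrix $(z_iw_j)$ is a projection onto the corresponding line in $\C^{k+1}$. Hence holomorphic functions separate points and give local embeddings of $S$.

Now take a sequence with no accumulation point in $S$. After passing to a subsequence and changing coordinates, it converges to $p=[1:0:\dots:0]\notin S$. On $\PP^k\setminus\{p\}$, the coordinates $z_1,\dots,z_k$ define a surjection $\OO(-1)^k\to\OO$. A splitting $(w'_j)$ over $S$ satisfies
\[
\sum_{j\geq1}\frac{z_j}{z_0}\,(z_0w'_j)=1.
\]
One of the holomorphic functions $z_0w'_j$ is therefore unbounded on the sequence. Thus $S$ is holomorphically convex, and so Stein. The example with periods then shows that $H^2(S,\R)=0$.

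\subsection{Compact manifolds}

Let $S$ be a connected compact complex manifold of positive dimension. We first find two holomorphic vector bundles on $S$ which are smoothly but not holomorphically isomorphic. The argument adapts the treatment of nilpotent elements in representation rings by Benson and Carlson~\cite{BC}.

By the Krull--Schmidt theorem~\cite{Atiyah}, the Grothendieck ring $R$ of holomorphic vector bundles under $\oplus$ and $\otimes$ has the indecomposable bundles as a basis. Let $\langle F,F'\rangle$ be the rank of the trace pairing between $\Hom(F,F')$ and $\Hom(F',F)$. It is additive in both arguments. An endomorphism of an indecomposable bundle is invertible or nilpotent, so our basis is orthonormal for this form. Also $\langle F\otimes E,F'\rangle=\langle F,E^*\otimes F'\rangle$. Multiplication by a self-dual element of $R$ is thus self-adjoint, and a non-zero self-dual element cannot be nilpotent.

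By Winkelmann's theorem~\cite{Winkelmann}, $S$ carries a non-trivial holomorphic vector bundle $E'$. Put $E=E'\oplus E'^*$ and $x=[E]-\operatorname{rank}E\in R$. Then $x$ is non-zero and self-dual, so no power of $x$ vanishes. But $x$ has rank zero, so some power $x^j$ vanishes in topological K-theory. Write $x^j=[F_0]-[F_1]$, where $F_0$ and $F_1$ are sums of tensor powers of $E$, and add to both a trivial bundle of large rank. Then $F_0$ and $F_1$ are smoothly but not holomorphically isomorphic. Both have holomorphic volume forms, and by rescaling a trivial summand we can make the smooth isomorphism respect them.

So $F_1$ is $F_0$ with the holomorphic structure $\delbar-A$, for some $A\in\Omega^{0,1}(S,\mathfrak{sl}(F_0))$. Comparing unimodular holomorphic frames which agree at a given point, we find that locally $A=\delbar(e^y)e^{-y}$ with $y$ traceless, which is~\eqref{pure}. For $\g=\mathfrak{sl}(F_0)\ltimes F_0$, the radicals of $\g$ and $\g_A$ are $F_0$ and $F_1$. By~\eqref{test}, $S$ does not have the uniqueness property. This completes the proof of Theorem~\ref{sharp}.

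\begin{rem}
In the last example $S$ is the entire complex locus and the gauge is exact. Over a Stein manifold, the same construction turns Theorem~\ref{main} into Grauert's theorem that smoothly isomorphic holomorphic $\mathrm{SL}_r(\C)$-bundles are holomorphically isomorphic as vector bundles. So any proof of Theorem~\ref{main} must contain an Oka principle.
\end{rem}

\section{Classification of holomorphic gauges}

Hamiltonian functions can be cut off. This lets us use Theorem~\ref{main} to glue the local gauges provided by Theorem~\ref{known}.

\begin{thm}\label{classification}
Let $S$ be a Stein subvariety of the complex locus of a generalized complex manifold. Then every class in $H^2(S,\R)$ is represented by a holomorphic gauge near $S$, and this gauge is unique up to a Hamiltonian symmetry.
\end{thm}

\begin{proof}
Uniqueness is Theorem~\ref{main}. It suffices to find one exact holomorphic gauge $B$. Indeed, any real class is then represented by a closed 2-form $\beta$ which is holomorphic for the model of $B$, and Lemma~\ref{moser}(c) applies to the complex gauge $B+\beta$.

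Call a real 1-form $\vartheta$ a \emph{potential} if $d\vartheta$ is a holomorphic gauge. By Theorem~\ref{known}, potentials exist near each point of $S$. Let $K_0,K_1\subset S$ be compact sets whose intersection has a basis of Stein neighbourhoods in $S$, and let $\vartheta_j$ be a potential near $K_j$. We claim that the germ of $\vartheta_1$ along $K_1$ extends to a potential near $K_0\cup K_1$.

Apply Theorem~\ref{main} to a small Stein neighbourhood of $K_0\cap K_1$ in $S$. It gives a symmetry $(\psi,\theta)$ with Hamiltonian $f_u$, and a real function $h$, such that
\[
\vartheta_1=\psi^*\vartheta_0+\Re\theta+dh
\]
near $K_0\cap K_1$. Multiply $f_u$ and $h$ by a compactly supported function equal to $1$ near $K_0\cap K_1$. The flow of the new Hamiltonian is globally defined and fixes $Z$ pointwise. So the right-hand side is unchanged near $K_0\cap K_1$, and it is now a potential near all of $K_0$. This proves the claim.

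By~\cite{Narasimhan}, there is a proper injective holomorphic map $S\to\C^k=\R^{2k}$. The preimage of a product of compact intervals has a basis of Stein neighbourhoods, namely the preimages of convex open neighbourhoods. Subdivide a given cube into boxes so small that there is a potential near each of their preimages. Using the claim to glue along one coordinate direction at a time, we obtain a potential near the preimage of the cube.

Finally, take cubes exhausting $\C^k$. By the claim, a potential along the preimage of one cube extends along the preimage of the next. In the limit we obtain a section over $S$ of the sheaf of potentials. Since $S$ is closed, this section extends to a neighbourhood of $S$.
\end{proof}

\begin{rem}
If the Courant bracket is twisted by a closed 3-form, then a holomorphic Poisson model exists near $S$ if and only if that form is trivial in $H^3(S,\R)$. The condition is clearly necessary, and a choice of primitive reduces the problem to the untwisted case.
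\end{rem}

\appendix

\section{Oka principle for twisted realizations}\label{appendix}

Here we prove Theorem~\ref{oka}. Over $S$, the space $G_B$ is a small piece of a principal bundle for the family of isotropy Lie algebras of $\sigma$. We complete it to a true principal bundle over one stratum at a time, keeping only the small piece over the lower strata. This produces a Hausdorff space to which a known Oka principle applies.

\subsection{Holomorphic sections over Stein spaces}

A \emph{dominating spray} for a holomorphic submersion $q:P\to Y$ consists of a holomorphic vector bundle $\pi:E\to P$ and a holomorphic map $\rho:E\to P$ with the following properties: $q\rho=q\pi$, $\rho(0_x)=x$, and the derivative of $\rho$ at $0_x$ maps $E_x$ onto $\ker dq_x$. The next result is \cite[Theorem~1.3]{Forstneric}, applied to liftings of the identity map; see also Theorem~2.1 there.

\begin{thm}[Forstneri\v c]\label{forst}
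Let $q:P\to T$ be a holomorphic map of finite-dimensional reduced complex spaces, with $T$ Stein. Let $T'\subset T$ be a closed analytic subset such that, over $T\setminus T'$, the map $q$ is a submersion of complex manifolds with a dominating spray. Then every continuous section of $q$ which is holomorphic near $T'$ is homotopic to a holomorphic section, through sections which agree on $T'$.
\end{thm}

We also need a standard extension lemma.

\begin{lem}\label{extend}
Let $q:P\to M$ be a holomorphic submersion of complex manifolds. A holomorphic section $c$ over a Stein subvariety $T\subset M$ extends to a holomorphic section over a neighbourhood of $T$.
\end{lem}

\begin{proof}
By Siu's theorem, $c(T)$ has a Stein neighbourhood $P'$. Choose an embedding $j:P'\to\C^k$, and a holomorphic complement $\nu$ to $j_*\ker q_*$ in $P'\times\C^k$. The map $(x,v)\mapsto(q(x),j(x)+v)$ identifies a neighbourhood of the zero section of $\nu$ with an open subset of $M\times\C^k$. This open set thus retracts holomorphically onto $P'$, compatibly with the projections to $M$. Extend $jc$ to a Stein neighbourhood of $T$ by Cartan's Theorem~B, and apply the retraction to its graph.
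\end{proof}

\subsection{Families of Lie groups}

A holomorphic family of Lie algebras is a holomorphic vector bundle with a holomorphic fibrewise Lie bracket. The corresponding family of simply connected groups can fail to be Hausdorff~\cite{DL}, but generically it does not.

\begin{lem}\label{groups}
Let $\g$ be a holomorphic family of Lie algebras over a reduced complex space $T$. There is a nowhere dense closed analytic subset $T'$, containing the singular locus, with the following property. Over $Y=T\setminus T'$, the simply connected groups with Lie algebras $\g_y$ are the fibres of a holomorphic submersion $\Gamma\to Y$, where $\Gamma$ is a Hausdorff complex manifold and the multiplication, inversion and exponential maps are holomorphic.
\end{lem}

\begin{proof}
The radical of $\g_y$ is the orthogonal complement of $[\g_y,\g_y]$ for the Killing form, so it is the kernel at $y$ of a holomorphic bundle map $\g\to\wedge^2\g^*$. Let $\rad$ be the kernel sheaf of this map, and let $\rad^{(j)}$ be its derived series. These sheaves are coherent. Remove from $T$ its singular locus and the sets where the cokernel of the bundle map, or one of the sheaves $\g/\rad^{(j)}$, is not locally free. On the remainder $Y$, the radicals and their derived series form subbundles.

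We next find a Levi decomposition, locally on $Y$. Semisimple Lie algebras are rigid, so $\g/\rad$ is locally a constant family $\mathfrak l$. The obstruction to lifting a splitting $\mathfrak l\to\g/\rad^{(j)}$ to $\g/\rad^{(j+1)}$ is a holomorphic family of 2-cocycles of $\mathfrak l$ with values in $\rad^{(j)}/\rad^{(j+1)}$. By Whitehead's lemma, the Chevalley--Eilenberg complex is a complex of vector bundles which is fibrewise exact in degree two. It is therefore exact there on local holomorphic sections. So locally $\g=\mathfrak l\ltimes\rad$.

Refine the derived series to a complete flag of subbundles. Each term is an ideal in the next, so $\rad$ is an iterated semidirect product of copies of $\C$. We define $\Gamma$ locally as the corresponding iterated semidirect product of groups. As a manifold it is the product of an open subset of $Y$, a vector space, and the simply connected group of $\mathfrak l$.

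To see that each step is holomorphic, observe that a holomorphic family $\varphi$ of Lie algebra homomorphisms integrates to a holomorphic family of group homomorphisms. Indeed, the latter sends $\exp\xi_1\cdots\exp\xi_k$ to $\exp\varphi(\xi_1)\cdots\exp\varphi(\xi_k)$, and every group element is the value of such a product at a point where the product map is a submersion. The same observation shows that the local constructions glue. The resulting space is Hausdorff, since $Y$ is Hausdorff and $\Gamma$ is Hausdorff over each small open subset of $Y$.
\end{proof}

\subsection{The principal bundle of a gauge}

We return to the setting of Section~\ref{realiz}. Let $\g=T^*_{1,0}M|_S$, with the bracket $[dh,dk]=d\{h,k\}$. For $\xi\in\g_z$, the vector fields $\xi^t$ and $\xi^s$ are tangent to $s^{-1}(z)$, and they agree at $z$ by~\eqref{isotropy}. By~\eqref{dual}, the map $\xi\mapsto\xi^t$ preserves brackets, and $[\xi^t,\eta^s]=0$.

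Let $\Exp\xi$ be the image of $z$ under the time-one flow of $2\Re\xi^t$. By Lie's theory, near the origin of $\g_z$ the map $\Exp$ identifies $\xi^t$ and $\xi^s$ with the left and right invariant vector fields of the Baker--Campbell--Hausdorff product $*$. Their time-one flows become $x\mapsto x*\xi$ and $x\mapsto\xi*x$, respectively. Choose a continuous Hermitian metric on $\g$ so large that:
\begin{itemize}
\item[--] $\Exp$ maps $\{|\xi|<10\}$ biholomorphically onto an open subset of $s^{-1}(S)\subset G$, on which the above description holds;
\item[--] $\|\ad\xi\|<\frac14$ when $|\xi|<10$, and $|\xi*\eta|<|\xi|+|\eta|+1$ when $|\xi|,|\eta|<4$.
\end{itemize}
We regard the bundle of unit balls $N\subset\g$ as an open subset of $s^{-1}(S)$. For a complex gauge $B$, let $N_B$ denote $N$ with the complex structure induced from $G_B$.

Let $T\subset S$ be a closed analytic subset, and let $T'$, $Y$ and $\Gamma$ be given by Lemma~\ref{groups} for $\g|_T$.

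\begin{lem}\label{torsor}
For each complex gauge $B$ there is a complex structure $\Gamma_B$ on the smooth manifold $\Gamma$, with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma_B\to Y$ is a holomorphic submersion with a dominating spray.
\item[(b)] $\exp:N_B|_Y\to\Gamma_B$ is a holomorphic open embedding.
\item[(c)] Let $\alpha_u$ be a path with endpoint $m$, and let $g_u$ be the sections of $\Gamma$ with $g_0=1$ and $g_u^{-1}\del_ug_u=\alpha_u$ in $\g|_Y$. Then right multiplication by $g_1$ is a biholomorphism $\Gamma_{B\cdot m}\to\Gamma_B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ be a local holomorphic 1-form on $M$. Since $t_*\alpha^s=0$, the contraction of $2\Re\alpha^s$ with $\Omega_B$ is $s^*\alpha$. By Lemma~\ref{twist}(a), this real vector field is therefore holomorphic on $G_B$, and it depends complex linearly on $\alpha$ for the complex structure of $G_B$. Consequently, if $c$ is a holomorphic section of $N_B$ over an open set $Y_0\subset Y$, then the map
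\[
\xi\mapsto\xi*c,\qquad \xi\in\g|_{Y_0},\quad|\xi|<3,
\]
is holomorphic into $s^{-1}(Y_0)\subset G_B$. It is injective and its image contains $N|_{Y_0}$, so it gives a chart for $N_B|_{Y_0}$. In particular, any other holomorphic section of $N_B|_{Y_0}$ is $\xi*c$ for a holomorphic section $\xi$ of $\g$.

Local sections $c$ exist through every point, since $s$ is a holomorphic submersion. Define $\Gamma_B$ by declaring the maps $g\mapsto g\exp c$ to be biholomorphisms $\Gamma|_{Y_0}\to\Gamma_B|_{Y_0}$. The transition maps $g\mapsto g\exp\xi$ are holomorphic. Left multiplication commutes with these charts, so $(g,\xi)\mapsto\exp(\xi)g$ is a dominating spray. This proves (a).

In the charts defined by $c$, the map in (b) is $\xi\mapsto\exp\xi$, which is a local biholomorphism. Injectivity follows from an argument of Lazard and Tits~\cite{LT}. If $\xi,\eta\in N$ have the same exponential, then $e^{\ad\xi}=e^{\ad\eta}$, and so $\ad\xi=\ad\eta$. Thus $\xi-\eta$ is central and $\exp(\xi-\eta)=1$. A connected normal Lie subgroup of a simply connected group is simply connected, so $\xi=\eta$.

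Assertion (c) is local near a point $y\in Y$, and it is compatible with concatenation of paths. After subdividing $[0,1]$, we may assume that $g_u$ stays close to $1$ near $y$. Then the map $\Psi_1$ of Lemma~\ref{twist}(b) is defined near $y\in G$, and on $N|_Y$ it is given there by $x\mapsto x*\log g_1$. Choose a local holomorphic section $c$ of $N_{B\cdot m}$ with $c(y)=0$. Then $c*\log g_1$ is a local holomorphic section of $N_B$. In the charts defined by these two sections, right multiplication by $g_1$ is the identity.
\end{proof}

\subsection{Induction over strata}

\begin{proof}[Proof of Theorem~\ref{oka}]
By Lemma~\ref{extend}, it is enough to find $m$ such that $N_{B\cdot m}$ has a holomorphic section over $S$. Starting from $T=S$ and repeatedly replacing $T$ by $T'$, we reach the empty set in finitely many steps, since the dimension drops each time. So it suffices to prove the following: if $N_B$ has a holomorphic section over $T'$, then $N_{B\cdot m}$ has one over $T$, for some $m$.

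Extend the given section to a neighbourhood of $T'$ by Lemma~\ref{extend}, restrict it to $T$, and multiply it by a cutoff function. This gives a continuous section of $N_B|_T$ which is holomorphic near $T'$. Using Lemma~\ref{torsor}(b), form the complex space
\[
P=N_B|_T\ \cup_{\exp}\ \Gamma_B,
\]
glued along the open subset $N_B|_Y$. It is Hausdorff. Indeed, points in different fibres are separated by the projection to $T$, while two points in the same fibre both lie in one of the Hausdorff open sets $N_B|_T$ and $\Gamma_B$.

The space $T$ is Stein, so by Lemma~\ref{torsor}(a), Theorem~\ref{forst} applies to $P\to T$. Precede the resulting homotopy by the linear homotopy from the zero section. We obtain a homotopy of sections $c_u$ of $P$ such that $c_0=0$, $c_1$ is holomorphic, and $c_u(T')\subset N$. There is an open neighbourhood $O$ of $T'$ in $T$ with $c_u(O)\subset N$ for all $u$.

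Choose a smooth function $\chi:M\to[0,1]$ which is $0$ near $T'$ and $1$ near $T\setminus O$. Define continuous sections of $\Gamma$ by
\[
g_u=\exp(\chi c_u)\ \text{ on }Y\cap O,\qquad g_u=c_u\ \text{ on }Y\setminus O.
\]
Then $g_0=1$, the section $g_1$ is smooth, and all the $g_u$ equal $1$ on a fixed neighbourhood of $T'$. By smooth approximation we may make the homotopy $g_u$ smooth, keeping these properties and keeping $g_1$ fixed. The sections $g_u^{-1}\del_ug_u$ of $\g|_Y$ vanish near $T'$, and $Y$ is a closed submanifold of $M\setminus T'$. They therefore extend to a smooth family of $(1,0)$-forms $\alpha_u$ on $M$ which vanish near $T'$. Let $m$ be the endpoint of this path.

By Lemma~\ref{torsor}(c), the section $c_1g_1^{-1}$ of $\Gamma_{B\cdot m}$ is holomorphic. It equals $\exp((1-\chi)c_1)$ on $Y\cap O$ and $1$ elsewhere, so it is a holomorphic section of $N_{B\cdot m}|_Y$. Near $T'$ it coincides with $c_1$, and there $B\cdot m=B$. It thus extends to a holomorphic section of $N_{B\cdot m}$ over all of $T$.
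\end{proof}

\end{document}
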